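\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Cyl{\mathcal C}
\def\cA{\mathcal A}
\def\cI{\mathcal I}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\HD{\operatorname{HD}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sms{\setminus}
\def\ov{\overline}
\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title[Escaping sets of functions with deficient poles]
{On the Hausdorff dimension of the escaping set of meromorphic
functions with deficient poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a meromorphic function of finite order $\rho$ and positive
lower order $\lambda$ whose Nevanlinna deficiency
$\delta=\delta(\infty,f)$ is positive. Nothing is assumed about the
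singular values of $f$. It is shown that the escaping set $I(f)$ has
Hausdorff dimension $2$ if $\lambda=\rho$, and dimension at least
$1+\tau$ if $\lambda<\rho$, where
\[
(\lambda/\rho)^\tau+\delta^\tau(1-\lambda/\rho)^\tau=1.
\]
This bound is best possible: whenever it is less than $2$, we construct
a function with the given $\lambda$, $\rho$ and $\delta$ which attains it.

If $f$ has finite order, deficient poles and bounded minimum modulus,
then the escaping points in the Julia set form a set of dimension $2$.
The last hypothesis holds if $f$ has a second deficient value, a finite
asymptotic value or a bounded set of finite singular values.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f$ be transcendental and meromorphic in the plane and let $f^n$ be
its $n$-th iterate. The Fatou set $F(f)$ is the largest open set on which
all iterates are defined and normal, the Julia set $J(f)$ is its
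complement, and the escaping set is
\[
I(f)=\{z\in\C: f^n(z)\to\infty\}.
\]
By results of Eremenko~\cite{Ere} and Dom\'inguez~\cite{Dom}, this set is
non-empty and its boundary is $J(f)$. The surveys~\cite{Ber93,BR} give
the background. We write $\HD$ for the Hausdorff dimension.

We are concerned with the question of how growth and value distribution
determine $\HD(I(f))$. In the standard notation of Nevanlinna
theory~\cite{Hay}, the order and the lower order of $f$ are
\[
\rho(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log r},
\qquad
\lambda(f)=\liminf_{r\to\infty}\frac{\log T(r,f)}{\log r},
\]
and the deficiency of the poles is
\[
\delta(\infty,f)=\liminf_{r\to\infty}\frac{m(r,f)}{T(r,f)}
=1-\limsup_{r\to\infty}\frac{N(r,f)}{T(r,f)}.
\]

Most of what is known concerns the Eremenko--Lyubich class $\mathcal B$
of functions whose finite critical and asymptotic values form a bounded
set. Following McMullen's work on the exponential family~\cite{McM}, the
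results of Bara\'nski~\cite{Bar} and Schubert~\cite{Sch} led to
$\HD(I(f))=2$ for all entire $f\in\mathcal B$ of finite order; see
also~\cite{BKS}. Bergweiler and Kotus~\cite{BK} found that poles change
this picture. If $f\in\mathcal B$ has finite order $\rho$, if $\infty$ is
not an asymptotic value and if the poles have multiplicity at most $M$,
then
\begin{equation}\label{1a}
\HD(I(f))\leq \frac{2M\rho}{2+M\rho},
\end{equation}
and this is sharp. For the same functions Mayer and Urba\'nski~\cite{MU}
expressed $\HD(I(f))$ in terms of the poles and the leading Laurent
coefficients. Aspenberg and Cui~\cite{AC} and Bergweiler and
Cui~\cite{BC1} showed that all dimensions in $[0,2]$ occur for functions
with finitely many singular values.

Outside $\mathcal B$ one loses control of the branches of $f^{-1}$ near
$\infty$, and much less is known. Bergweiler and Karpi\'nska~\cite{BKa}
proved that $\HD(I(f)\cap J(f))=2$ if $f$ is entire and
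\begin{equation}\label{1b}
A\log M(r,f)\leq \log M(Cr,f)\leq B\log M(r,f)
\end{equation}
for certain $A,B,C>1$ and all large $r$. For entire functions see
also~\cite{Ber12}, which deals with the packing dimension, and the recent
preprint~\cite{Pre} on functions that are bounded on a curve tending
to~$\infty$.

The functions in~\eqref{1a} satisfy $m(r,f)=O(1)$, by a theorem of
Teichm\"uller recalled in~\cite{BK}. Thus they have as many poles as
their growth permits. We shall obtain the sharp lower bound for the
dimension when a definite proportion of the poles is missing. There will
be no hypothesis on singular values, on multiplicities or on the position
of the poles.

For $0<\theta<1$ and $0<\delta\leq1$ let $\tau=\tau(\theta,\delta)$ be the
unique solution in $(0,1]$ of
\begin{equation}\label{1c}
\theta^\tau+\delta^\tau(1-\theta)^\tau=1,
\end{equation}
and put $\tau(1,\delta)=1$.

\begin{thm}\label{thm1}
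Let $f$ be a meromorphic function with $0<\lambda(f)\leq\rho(f)<\infty$
and $\delta(\infty,f)>0$. Then
\begin{equation}\label{1d}
\HD(I(f))\geq 1+\tau\!\left(\frac{\lambda(f)}{\rho(f)},\,\delta(\infty,f)\right).
\end{equation}
In particular, $\HD(I(f))=2$ if $\lambda(f)=\rho(f)$ or if
$\delta(\infty,f)=1$.
\end{thm}

For example, if $\rho(f)=2\lambda(f)$ and $\delta(\infty,f)=\frac12$, then
the bound is $\log_2(1+\sqrt5)=1.694\ldots$. One might expect that the
dimension is in fact always $2$. The next result shows instead
that~\eqref{1d} cannot be improved for any choice of the parameters.

\begin{thm}\label{thm2}
Let $0\leq\lambda<\rho<\infty$ and $0<\delta<1$. Then there is a
meromorphic function $f$ with $\lambda(f)=\lambda$, $\rho(f)=\rho$ and
$\delta(\infty,f)=\delta$ such that
\[
\HD(I(f))=1+\tau(\lambda/\rho,\delta)\quad\text{if }\lambda>0,
\]
while $\HD(I(f))\leq1$ if $\lambda=0$.
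\end{thm}

These examples are large on certain circles. If this is excluded, then
neither the lower order nor the size of the deficiency matters, and the
conclusion extends to the Julia set.

\begin{thm}\label{thm3}
Let $f$ be a transcendental meromorphic function of finite order with
$\delta(\infty,f)>0$. Suppose that $\min_{|z|=r}|f(z)|$ stays bounded as
$r\to\infty$. Then $\HD(I(f)\cap J(f))=2$.
\end{thm}

\begin{cor}\label{cor1}
Let $f$ be a transcendental meromorphic function of finite order with
$\delta(\infty,f)>0$. If $f$ has a finite deficient value, or a finite
asymptotic value, or belongs to $\mathcal B$, then
$\HD(I(f)\cap J(f))=2$.
\end{cor}

Entire functions have $\delta(\infty,f)=1$, so the corollary contains the
theorem of Bara\'nski and Schubert. We make no claim of novelty for the
case of Theorem~\ref{thm3} where $f$ is entire and bounded on a curve,
which is the setting of~\cite{Pre}. We leave open whether
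$\delta(\infty,f)>0$ alone implies $\HD(I(f))\geq1$.

The proofs of the lower bounds use no inverse branches. Given a large set
$E$, we take the Cauchy transform of a measure on $E$ and compose it with
$f$. The result is holomorphic outside $f^{-1}(E)$, and the deficiency
forces its mean value over $|z|=r$ to change with $r$. By Cauchy's
theorem $f^{-1}(E)$ must then be large as well. The last step adapts the
classical argument of Painlev\'e and Dolzhenko on removable
singularities; see~\cite{Dol,Gar}. Estimates of $f'/f$ outside
exceptional discs, which we also need, were used for dimension estimates
in~\cite{BKa}.

\section{Notations and preliminary lemmas}

We write $z=e^\zeta$, with $\zeta$ in the cylinder $\Cyl=\C/2\pi i\Z$, and
denote the distance in $\Cyl$ by $|\zeta-\omega|$. Open discs in $\C$ or
$\Cyl$ are denoted by $D(a,r)$. Put
\[
F(\zeta)=\log f(e^\zeta)\in\Cyl\quad\text{and}\quad u=\re F,
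\]
so that $F'(\zeta)=zf'(z)/f(z)$. The mean of a function $v$ over the circle
$\re\zeta=x$ is denoted by $\langle v\rangle(x)$, and
$\ov u=\langle u\rangle$. We abbreviate $T(e^x,f)$, $m(e^x,f)$,
$N(e^x,f)$ and $N(e^x,1/f)$ by $T(x)$, $m(x)$, $N(x)$ and $Z(x)$. For
$x\geq0$ the functions $T$, $N$ and $Z$ are convex and non-decreasing, and
\begin{equation}\label{2a}
\ov u=Z-N+\text{const},\qquad \ov u\leq m\leq T.
\end{equation}
Throughout Sections 2--4 we fix exponents $0<\beta<t<1$. Unless stated
otherwise, the constants implied by $\lesssim$ and $O(\cdot)$ in these
sections depend at most on $\beta$ and $t$.

For large $\xi$ and $h\geq1$ we put
\begin{equation}\label{2b}
L=\frac{T(\xi+2h)}{h}.
\end{equation}
By convexity, $L\geq T(\xi)/\xi$. Let $\cA$ consist of the zeros and poles
$a$ of $f$ with $|a|<e^{\xi+h}$, repeated according to multiplicity. The
letter $\alpha$ will run through the points $\log a\in\Cyl$ with
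$a\in\cA$, $a\neq0$.

\begin{la}\label{la21}
We have $\#\cA\lesssim L$. For $\re\zeta\leq\xi+\frac12$,
\begin{equation}\label{2c}
F'(\zeta)=\sum_{a\in\cA}\pm\frac{e^\zeta}{e^\zeta-a}+O(Lhe^{-h}),
\end{equation}
with a holomorphic remainder. For $x\leq\xi$ we have
$|\ov u'(x)|\lesssim L$ and
\begin{equation}\label{2d}
V(x):=\big(\langle|u-\ov u(x)|^2\rangle(x)\big)^{1/2}
\lesssim\sum_\alpha e^{-|x-\re\alpha|}+Lhe^{-h}\lesssim L.
\end{equation}
\end{la}

\begin{proof}
The first main theorem gives $h\,\#\cA\leq 2T(\xi+2h)+O(1)$. Together
with~\eqref{2a} this also bounds $\ov u'$. Formula~\eqref{2c} is the
differentiated Poisson--Jensen formula for the disc $|z|<e^{\xi+h}$.
Indeed, the boundary integral contributes $O(T(\xi+h)e^{-h})$ and the
reflection of each $a$ contributes $O(e^{-h})$. For $\re\zeta=x\leq\xi$ it
follows that
\begin{equation}\label{2e}
u(\zeta)-\ov u(x)=\sum_\alpha\pm\log\big|1-e^{\pm(\zeta-\alpha)}\big|
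+O(Lhe^{-h}),
\end{equation}
where each exponent is taken with non-positive real part. The $L^2$ norm
of $y\mapsto\log|1-se^{iy}|$ is $O(s)$ for $0\leq s\leq1$, and we
obtain~\eqref{2d}.
\end{proof}

The next statement is a form of Cartan's lemma.

\begin{la}\label{la22}
For $B\geq1$ there are finitely many discs in $\Cyl$, with sum of radii
$O(1/B)$, such that every $\zeta$ outside these discs satisfies
\begin{equation}\label{2f}
\#\{\alpha:|\alpha-\zeta|\leq r\}\leq BLr\quad\text{for all }r>0.
\end{equation}
\end{la}

\begin{proof}
Apply the $5r$-covering lemma to the closed discs for which~\eqref{2f}
fails. A disjoint family of such discs is finite, and its radii have sum at
most $\#\cA/(BL)$.
\end{proof}

We now introduce a Hausdorff content which has the exponent $1+\beta$ on
small scales and measures wide vertical strips with the exponent $t$. Let
$S_k=[k,k+1]\times[0,2\pi]\subset\Cyl$ for $k\in\Z$. A \emph{box} is a
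closed rectangle obtained from some $S_k$ by halving both sides $n\geq0$
times. Its width is $\ell(Q)=2^{-n}$ and its diameter is less than
$7\ell(Q)$. For closed $E\subset\Cyl$ put
\[
\Lambda_k(E)=\inf\sum_Q\ell(Q)^{1+\beta},
\]
the infimum being taken over the finite covers of $E\cap S_k$ by boxes in
$S_k$. Frostman's lemma~\cite[Theorem~8.8]{Mat} says that $E\cap S_k$
carries a measure of mass $\Lambda_k(E)$ which gives mass $O(r^{1+\beta})$
to every disc of radius $r$.

Let $p\leq q$ be integers. By a \emph{system} in $[p,q]$ we mean a family
$\cI$ of non-degenerate closed subintervals with integer endpoints and
disjoint interiors. An integer $k\in[p,q-1]$ is \emph{free} if $[k,k+1]$
lies in no interval of $\cI$. The \emph{cost} of $\cI$ for $E$ is
\[
\sum_{I\in\cI}|I|^t+A\sum_{k\text{ free}}\Lambda_k(E),
\]
where $A\geq3$ is a parameter. The minimal cost is denoted by
$\Gamma(E;p,q)$. It does not decrease when $[p,q]$ is enlarged.

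\begin{la}\label{la23}
Let $E$ be closed, $p<q$ and $\mu>0$. There is a measure $\nu$ on
$E\cap\{p\leq\re\zeta\leq q\}$ such that
$\nu(D(\zeta,r))\lesssim Ar^{1+\beta}$ for $r\leq1$ and such that
$\Phi(x)=\nu(\{\re\zeta\leq x\})$ satisfies
\[
\Phi(k)=\min\{\Gamma(E;p,k),\mu\}\quad\text{for integers }k\in[p,q]
\]
and
\begin{equation}\label{2g}
|\Phi(x)-\Phi(x')|\leq|x-x'|^t+2.
\end{equation}
\end{la}

\begin{proof}
Put $b_k=\Gamma(E;p,k+1)-\Gamma(E;p,k)$. Extending an optimal system by a
free integer or by an interval, we see that $0\leq b_k\leq A\Lambda_k(E)$
and $b_i+\dots+b_{j-1}\leq(j-i)^t$. Take Frostman measures of mass $b_k$ on
the sets $E\cap S_k$ and add them. Vertical circles have measure zero since
$\beta>0$. If the total mass exceeds $\mu$, restrict the measure to a
suitable set $\{\re\zeta\leq x_0\}$.
\end{proof}

\begin{la}\label{la24}
With $\nu$ as in Lemma~\ref{la23}, the function
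\[
H(\omega)=\int\frac{d\nu(\eta)}{1-e^{\eta-\omega}}
\]
is continuous on $\Cyl$ and holomorphic outside $E$. It tends to $0$ as
$\re\omega\to-\infty$ and to the total mass $\|\nu\|$ as
$\re\omega\to+\infty$. Moreover,
\begin{gather}
H(\omega)=\Phi(\re\omega)+O(A),\label{2h}\\
|H(\omega)-H(\omega')|\lesssim
A\big(|\omega-\omega'|^\beta+|\omega-\omega'|^t\big).\label{2i}
\end{gather}
\end{la}

\begin{proof}
Put $v=\omega-\eta$. The kernel differs from the indicator function of
$\{\re v\geq0\}$ by $O(e^{-|\re v|}(1+|v|^{-1}))$, and its derivative is
$O(e^{-|\re v|}(1+|v|^{-2}))$. The first estimate gives~\eqref{2h}. Let
$r=|\omega-\omega'|$. If $r\geq\frac13$, then~\eqref{2i} follows
from~\eqref{2g} and~\eqref{2h}. If $r<\frac13$, we use the first estimate
for $|v|\leq2r$ and the second one for $|v|>2r$. Summation over dyadic
annuli shows that both parts contribute $O(Ar^\beta)$. The other
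assertions are clear.
\end{proof}

\section{Lower bounds for the size of preimages}

For closed $E\subset\Cyl$ let $E^*$ be the union of $F^{-1}(E)$ with the
zeros and poles of $f(e^\zeta)$. If $\beta>\frac23$, we remove from $E^*$
all points where $|F'|<2$; this refinement is needed only for
Theorem~\ref{thm3}. In either case $E^*$ is closed.

Let $\nu$, $\Phi$ and $H$ be as above. Then $G=H\circ F$ extends
continuously to $\Cyl$. We put $g=\re\langle G\rangle$. By~\eqref{2h},
\eqref{2g} and H\"older's inequality,
\begin{equation}\label{3a}
g(x)=\langle\Phi\circ u\rangle(x)+O(A)=\Phi(\ov u(x))+O(V(x)^t+A).
\end{equation}
The following lemma says that $g$ can change only where $E^*$ is large.

\begin{la}\label{la31}
Suppose that $\lambda(f)>0$. Let $\xi$ be sufficiently large in terms of
$f$, $\beta$, $t$ and $A$, let $h\geq1$ and let $L$ be given by~\eqref{2b}.
Then for every set $J$ of integers in $[0,\xi-1]$,
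\[
\sum_{k\in J}|g(k+1)-g(k)|\lesssim
A^{1/2}L^t\sum_{k\in J}\Lambda_k(E^*)+A^{-1/2}\|\nu\|+A^{-2}L^t.
\]
\end{la}

\begin{proof}
Note that $L\geq e^{\lambda(f)\xi/2}$, so $L$ is as large as we please
compared with $A$. Apply Lemma~\ref{la22} with $B=A^{1/2}$ and call the
points outside the exceptional discs \emph{good}. In the strips $S_k$ with
$k\in J$ we choose three finite families of boxes:
\begin{enumerate}
\item[(i)] arbitrary covers of the sets $E^*\cap S_k$;
\item[(ii)] a cover of the exceptional discs, of total width $O(1/B)$;
\item[(iii)] if $\beta>\frac23$, all boxes of the width
$\ell_0\in(\frac12L^{-2},L^{-2}]$ which meet $\{|F'|<2\}$.
\end{enumerate}
We keep only those boxes which are maximal in the union of the families.
They have disjoint interiors, and $G$ is holomorphic in the rest of the
strips. By Cauchy's theorem it suffices to estimate
$\sum_Q|\int_{\partial Q}G\,d\zeta|$.

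A maximal box without good points is the union of the boxes of type (ii)
that it contains. Comparing areas, we see that its width is at most the sum
of their widths. Hence the maximal boxes which are of type (ii) or have no
good point have total width $O(1/B)$. Since $|G|\leq\|\nu\|+O(A)$, they
contribute $O((\|\nu\|+A)/B)$, which is admissible.

Now let $Q$ be a box of width $\ell$ containing a good point $\zeta_0$.
By~\eqref{2f} all $\alpha$ satisfy $|\alpha-\zeta_0|\geq1/(BL)$, and
\begin{equation}\label{3b}
\begin{gathered}
\sum_{|\alpha-\zeta_0|\geq r}\Big(1+\frac1{|\alpha-\zeta_0|}\Big)
\lesssim BL\log\Big(2+\frac1r\Big),\\
\sum_\alpha\Big(1+\frac1{|\alpha-\zeta_0|^2}\Big)\lesssim(BL)^2.
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{3c}
\Big|\int_{\partial Q}G\,d\zeta\Big|\lesssim BL^t\ell^{1+\beta}.
\end{equation}

Suppose first that $\ell\leq1/(14BL)$. Then~\eqref{2c} and~\eqref{3b} give
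\begin{equation}\label{3d}
|F'|\lesssim BL\log L\quad\text{and}\quad|F''|\lesssim(BL)^2
\quad\text{on }Q.
\end{equation}
By~\eqref{2i} the oscillation of $G$ on $Q$ is $O(A(BL\ell)^\beta\log L)$.
This is $O(L^t\ell^\beta)$ because $\beta<t$, and~\eqref{3c} follows.

Suppose next that $\ell>1/(14BL)$. At most $14BL\ell$ of the points
$\alpha$ satisfy $|\alpha-\zeta_0|\leq14\ell$. For each of them
$\log|e^\zeta-e^\alpha|$ differs from a constant by $O(1)$ in the mean over
$\partial Q$. By~\eqref{2c} and~\eqref{3b}, the remaining part of $u$ has
gradient $O(BL\log(2/\ell))$ on $Q$. Thus for some constant $u_Q$ the mean of
$|u-u_Q|$ over $\partial Q$ is $O(BL\ell\log(2/\ell))$. By~\eqref{2g}
and~\eqref{2h} the mean of $|G-\Phi(u_Q)|$ over $\partial Q$ is
\[
\lesssim\big(BL\ell\log(2/\ell)\big)^t+A\lesssim BL^t\ell^\beta,
\]
where we used $A\leq A(14BL\ell)^\beta\leq L^t\ell^\beta$. This
proves~\eqref{3c}, which takes care of the boxes of type (i).

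On a box of type (iii) with a good point, the bound for $F''$
in~\eqref{3d} yields $|F'|\lesssim B^2$. So $G$ oscillates there by
$O(AB^2\ell_0^\beta)$. There are at most $\xi\ell_0^{-2}$ such boxes, and
they contribute $O(A^2\xi L^{2-2\beta})$. Since $2-2\beta<\frac23<t$, this
is $O(A^{-2}L^t)$. Taking the infimum over the covers in (i) completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We prove a slightly more general result, which will also give
Theorem~\ref{thm3}.

\begin{prop}\label{prop41}
Let $0<\lambda(f)\leq\rho(f)<\infty$ and $\delta=\delta(\infty,f)>0$. Let
$\theta\in(0,1]$ be such that
\begin{equation}\label{4a}
\lim_{x\to\infty}\frac{T(x)}{T(sx)}=\infty\quad\text{for }0<s<\theta.
\end{equation}
If $0<\beta<t<\tau(\theta,\delta)$, then $I(f)$ has a subset of dimension at
least $1+\beta$. If $\beta>\frac23$, the subset can be chosen such that
$|zf'(z)/f(z)|\geq2$ along the orbits of all its points.
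\end{prop}

Condition~\eqref{4a} holds for $\theta=\lambda(f)/\rho(f)$, so
Theorem~\ref{thm1} follows on letting $\beta\to\tau(\theta,\delta)$.

If $\theta=1$, put $\eps=\frac12$. If $\theta<1$, put
$\kappa=(1-\theta)^t/(1-\theta^t)$. Then $t<\tau(\theta,\delta)$ means that
$\delta^t\kappa>1$, and we fix $\eps\in(0,\theta/2)$ with
\begin{equation}\label{4b}
\delta^t\kappa\big(1-(\eps/\theta)^t\big)>1.
\end{equation}
We say that a closed set $E$ is \emph{thick} at the positive integer $q$ if
\[
\Gamma(E;\lceil\eps q\rceil,q)\geq q^t/A.
\]

\begin{la}\label{la41}
There exist $A\geq3$ and $R_0$ such that the following holds for all
integers $R\geq R_0$. If $E$ is thick at every $q\geq2R$, then $E^*$ is
thick at $R$.
\end{la}

\begin{proof}
Suppose not. Then for each $A=3,4,\dots$ there are counterexamples $(E,R)$
with $R$ arbitrarily large. We choose one with $R$ so large that
$R^t\geq A^3$ and that Lemma~\ref{la31} applies to all $\xi\geq\eps R$. All
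limits below are taken as $A\to\infty$, and we pass to subsequences without
changing the notation. For $\xi\geq\eps R$ the numbers $T(\xi)$ and $L$ are
exponentially large in $R$. In particular, $A=o(L^t)$.

There is a system $\cI$ in $[\lceil\eps R\rceil,R]$ with
\begin{equation}\label{4c}
\sum_{I\in\cI}|I|^t+A\sum_{k\text{ free}}\Lambda_k(E^*)<\frac{R^t}A.
\end{equation}
Consequently
\begin{equation}\label{4d}
\sum_{I\in\cI}|I|\leq A^{-1/t}R=o(R)\quad\text{and}\quad\#\cI\leq R^t/A.
\end{equation}
We may assume that $T(s'R)/T(sR)$ converges in $[1,\infty]$ for all
rational $0<s<s'<1$. Let $U$ be the union of the intervals $(s,s')$ for which
the limit is finite. The limit is then finite for any two rationals in the
same component $(a,b)$ of $U$, and~\eqref{4a} shows that $a/b\geq\theta$. In
particular, $U$ is empty if $\theta=1$.

\smallskip
\emph{Case 1: the set $(\eps,1)\sms U$ has measure $\gamma>0$.}
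Fix $K>1$ with $4(\rho(f)+1)/\log K<\gamma/4$. Define
$v_0=\lceil\eps R\rceil$ and $T(v_{i+1})=KT(v_i)$, and put
$\Delta_i=v_{i+1}-v_i$. Convexity gives $\Delta_i\leq K\Delta_{i-1}$. At most
$(\rho(f)+1)R/\log K$ of the $v_i$ are less than $R$.

Let $n_0\geq1$ be an integer to be fixed shortly. Consider $i\geq n_0$ with
$\Delta_i\geq4$ and $v_{i+1}\leq R$. Put
\[
\xi=\lceil v_i\rceil,\quad \xi'=\lfloor v_{i-n_0}\rfloor,\quad
J_i=[\xi',\xi],\quad h=\Delta_i/4.
\]
Then $\xi+2h\leq v_{i+1}$, so that $L\leq4KT(\xi)/\Delta_i\leq KT(\xi)$. On
the circle $\re\zeta=\xi$ the function $u^+$ has mean at least
$\delta T(\xi)/2$. By~\eqref{2d} it has $L^2$ norm $O(KT(\xi))$. The
Cauchy--Schwarz inequality shows that
\[
u\geq q:=\lfloor\delta T(\xi)/4\rfloor
\]
on a proportion at least $c_0=c_0(K,\delta)>0$ of this circle. On the circle
$\re\zeta=\xi'$ the proportion where $u\geq\eps q$ is at most
$T(\xi')/(\eps q)\leq5K^{-n_0}/(\eps\delta)$. We fix $n_0$ such that this is
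at most $c_0/2$.

Since $E$ is thick at $q$, Lemma~\ref{la23} gives a measure $\nu$ of mass
$\mu=q^t/A$ on $E\cap\{\eps q\leq\re\zeta\leq q\}$. By the first equation
in~\eqref{3a},
\begin{equation}\label{4e}
g(\xi)-g(\xi')\geq(c_0/2-o(1))\mu.
\end{equation}
Let $\Gamma_i$ be the cost for $E^*$ of the system obtained by intersecting
$\cI$ with $J_i$. Across an interval $I$ of this system $g$ changes by
$O(L^t|I|^t)$, by~\eqref{3a}, \eqref{2g} and Lemma~\ref{la21}. To the free
integers we apply Lemma~\ref{la31}. This gives
$g(\xi)-g(\xi')\lesssim L^t\Gamma_i+o(\mu)$. Comparing with~\eqref{4e} we find
that
\begin{equation}\label{4f}
\Gamma_i\geq c_1\Delta_i^t/A,
\end{equation}
where $c_1>0$ is independent of $i$ and $A$.

Fix $\eta>0$ with $(n_0+1)\eta<\gamma/8$. Only boundedly many intervals
$[v_i,v_{i+1}]$ with $\Delta_i>\eta R$ meet $[v_0,R]$. After division by $R$,
their intersections with $[v_0,R]$ converge along a subsequence to intervals
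whose interiors lie in $U$. They therefore occupy a length at most
$(1-\eps-\gamma+o(1))R$ of $[v_0,R]$. The intervals with $\Delta_i<4$ occupy at
most $\gamma R/4$.

From the remaining indices we discard those with $i<n_0$, the one with
$v_i<R<v_{i+1}$, and those for which $J_i$ is contained in an interval of
$\cI$. For the last kind $\sum\Delta_i\leq K\sum\Delta_{i-1}=o(R)$
by~\eqref{4d}. We are left with indices satisfying
\[
4\leq\Delta_i\leq\eta R\quad\text{and}\quad\sum\Delta_i\geq\gamma R/2.
\]
A point lies in at most $n_0+1$ of the corresponding $J_i$, and each such
$J_i$ which meets some $I\in\cI$ contains an endpoint of $I$.
Hence~\eqref{4c} and~\eqref{4f} give
\[
2(n_0+1)\frac{R^t}A\geq\sum\Gamma_i\geq
\frac{c_1\gamma}{2\eta^{1-t}}\frac{R^t}A.
\]
For small $\eta$ this is a contradiction.

\smallskip
\emph{Case 2: the set $(\eps,1)\sms U$ has measure zero.}
Then $\theta<1$. We claim that each component $(a,b)$ of $U$ with
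$a\geq\eps$ satisfies
\begin{equation}\label{4g}
\liminf_{A\to\infty}\frac A{R^t}\sum_{I\in\cI,\ I\subset(aR,bR)}|I|^t
\geq\delta^t(b-a)^t.
\end{equation}
This will finish the proof. Indeed, the concave function
$(1-v)^t+\kappa v^t$ takes the value $\kappa$ at $v=\theta$ and at $v=1$. Since
$\theta\leq a/b<1$, it follows that $(b-a)^t\geq\kappa(b^t-a^t)$. The
components with $a\geq\eps$ cover almost all of $(\eps/\theta,1)$. So
by~\eqref{4b} the right hand sides of~\eqref{4g} have a sum greater than $1$,
contrary to~\eqref{4c}.

To prove~\eqref{4g}, fix a rational $s_*\in(a,b)$ and put $M=T(s_*R)$. The
convex functions $T(sR)/M$ converge locally uniformly in $(a,b)$ to a
positive, convex, non-decreasing function $\widehat T$. Their slopes are
uniformly bounded on $(0,s_*]$. If we had $\widehat T(a+)>0$, they would thus
stay away from $0$ slightly to the left of $a$, and $a$ would belong to $U$.
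Hence $\widehat T(a+)=0$, and convexity gives
\begin{equation}\label{4h}
\widehat T'(s)\geq\widehat T(s)/(s-a).
\end{equation}

Choose points $s_1<\dots<s_n$ in $(a,b)$ where $\widehat T$ is differentiable,
and then $s_0\in(a,s_1)$ with $\widehat T(s_0)<\eps\delta\widehat T(s_1)$.
By~\eqref{4d} there are integers $\xi_i\sim s_iR$ which are not interior to any
interval of $\cI$. Fix $s^*\in(s_n,b)$ and put $\xi=s^*R$ and
$h=(b-s^*)R/4$. From now on constants may depend on these choices. Then $L$ is
comparable to $M/R$.

We have $\ov u\leq m\leq\ov u^++V$ and $V=O(L)=o(M)$. Thus
\begin{equation}\label{4i}
\ov u(x)=m(x)+o(M)\geq(\delta-o(1))T(x)
\end{equation}
uniformly for $\xi_0\leq x\leq\xi$. By~\eqref{2a} it follows that $Z=T+o(M)$
there. Since $Z$ is convex, its right derivative satisfies
\begin{equation}\label{4j}
Z'(\xi_i)\sim\widehat T'(s_i)M/R\quad\text{for }1\leq i\leq n.
\end{equation}

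Apply Lemma~\ref{la23} with $p=\lceil T(\xi_0)\rceil$,
$q=\lceil T(\xi_n)\rceil$ and $\mu=q^t/A$, and put
$\Phi_i=\Phi(\ov u(\xi_i))$. Then $\Phi_0=0$. For $i\geq1$ the integer
$k=\lfloor\ov u(\xi_i)\rfloor$ satisfies $2R\leq k\leq q$ and $\eps k\geq p$,
by~\eqref{4i} and the choice of $s_0$. As $E$ is thick at $k$,
\begin{equation}\label{4k}
\Phi_i\geq\big(\delta^t\widehat T(s_i)^t-o(1)\big)M^t/A
\quad\text{for }1\leq i\leq n.
\end{equation}

Let $I=[x,x']\in\cI$ be contained in $[\xi_{i-1},\xi_i]$. By~\eqref{2a} we have
$\ov u(x')-\ov u(x)\leq Z'(\xi_i)|I|$. Since $\Phi$ is non-decreasing,
\eqref{2g} and~\eqref{3a} yield
\[
g(x')-g(x)\leq Z'(\xi_i)^t|I|^t+O\big(V(x)^t+V(x')^t+A\big).
\]
By~\eqref{2d} the sum of $V$ over all integers in $[0,\xi]$ is $O(L)$. So by
H\"older's inequality and~\eqref{4d} the error terms for the various $I$ add up
to
\[
O\big((R^t/A)^{1-t}L^t+R^t\big)=o(M^t/A).
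\]
By Lemma~\ref{la31} and~\eqref{4c}, the free integers also contribute only
$o(M^t/A)$ to $g(\xi_i)-g(\xi_{i-1})$. Using~\eqref{3a} once more we obtain
\[
\Phi_i-\Phi_{i-1}\leq
Z'(\xi_i)^t\sum_{I\subset[\xi_{i-1},\xi_i]}|I|^t+o(M^t/A).
\]

Put $w_i=\widehat T'(s_i)^{-t}$ for $1\leq i\leq n$ and $w_{n+1}=0$. The $w_i$
are non-increasing, and
$\sum_{i=1}^n w_i(\Phi_i-\Phi_{i-1})=\sum_{i=1}^n(w_i-w_{i+1})\Phi_i$. In view
of~\eqref{4j} and~\eqref{4k}, the left hand side of~\eqref{4g} is therefore at
least
\[
\delta^t\sum_{i=1}^n(w_i-w_{i+1})\widehat T(s_i)^t\geq
\delta^t\sum_{i=2}^n
\frac{\widehat T(s_i)^t-\widehat T(s_{i-1})^t}{\widehat T'(s_i)^t}.
\]
Now refine the partition $s_1<\dots<s_n$ and let $s_1\to a$ and $s_n\to b$.
With~\eqref{4h} we obtain the lower bound
\[
\delta^t\int_a^b t\Big(\frac{\widehat T'(s)}{\widehat T(s)}\Big)^{1-t}ds
\geq\delta^t\int_a^b t(s-a)^{t-1}ds=\delta^t(b-a)^t.
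\]
This is~\eqref{4g}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop41}]
Take $A$ and an integer $R_0\geq6$ as in Lemma~\ref{la41}. For $R\geq R_0$
define
\[
E_0(R)=\{\re\zeta\geq\eps R\},\qquad E_{n+1}(R)=E_0(R)\cap E_n(2R)^*.
\]
These closed sets decrease with $n$. Since $\Lambda_k(S_k)=1$, we have
\[
\Gamma(E_0(R);\lceil\eps q\rceil,q)\geq(q-\lceil\eps q\rceil)^t\geq q^t/3
\quad\text{for }q\geq R.
\]
Lemma~\ref{la41} and induction on $n$ now show that $E_n(R)$ is thick at every
$q\geq R$.

Taking $q=R=R_0$ and the empty system, we find $k$ and $c>0$ such that
$\Lambda_k(E_n(R_0))\geq c$ for all $n$. A weak limit of Frostman measures of
mass $c$ on the compact sets $E_n(R_0)\cap S_k$ shows that
$\bigcap_nE_n(R_0)$ has dimension at least $1+\beta$. Remove from this set the
countably many points whose orbit meets a zero or a pole. Every remaining
$\zeta$ satisfies $\log|f^n(e^\zeta)|\geq\eps2^nR_0$ for all $n$. If
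$\beta>\frac23$, then $|F'|\geq2$ along its orbit, by the definition of $E^*$.
\end{proof}

\section{Construction of the example}

Let $\lambda$, $\rho$ and $\delta$ be as in Theorem~\ref{thm2} and put
$\theta=\lambda/\rho$. Our function will behave like a monomial on certain
annuli and will be almost constant between them. The constant values are placed
at zeros of high multiplicity, so that the points between the annuli do not
escape. Critical values are sent close to zeros in a similar way
in~\cite{BC2}, and the factors producing our zeros are modelled on the terms of
the example of positive area in~\cite{BK}.

If $\theta>0$, put $x_k=\theta^{-k}$. If $\theta=0$, put $x_3=1$ and
$x_{k+1}=x_k\log k$. In both cases
\[
x_k/x_{k+1}\to\theta,\qquad x_{k+1}=O(x_k\log k),\qquad k=O(\log x_k).
\]
Let $j(k)$ be the least $j$ with $x_j\geq e^{\rho x_k}$. For large $k$ we have
$\sqrt{x_k}\leq j(k)=O(x_k)$. Put
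\[
c_k=\exp(x_k-4/k)\quad\text{and}\quad D_k(s)=D(c_k,sc_k/k).
\]
Fix a large $k_0$. Let $P_{k_0-1}=1$ and $P_k=c_{j(k)}$ for $k\geq k_0$, and
write $X_k=\log P_k$. Define
\[
n_k=\left\lceil\frac{X_k-X_{k-1}}{\delta(x_{k+1}-x_k)}\right\rceil,\quad
y_k=x_k+\frac{X_k-X_{k-1}}{n_k},\quad l_k=\lceil2X_{k-1}\rceil.
\]
Then $X_{k-1}\leq e^{-cx_k}n_k$ for some $c>0$, and
\begin{equation}\label{5a}
\log n_k\sim\log X_k\sim\rho x_k,\qquad
y_k-x_k\sim X_k/n_k\sim\delta(x_{k+1}-x_k).
\end{equation}
We put
\[
\varphi_k(z)=\frac{1+(ze^{-x_k})^{n_k}}{1+(ze^{-y_k})^{n_k}},\qquad
\psi_k(z)=\left(1+\Big(\frac{c_k}{k(z-c_k)}\Big)^{l_k}\right)^{-1}
\]
and
\[
f=\prod_{k\geq k_0}\varphi_k\prod_{k>k_0}\psi_k.
\]
Note that $\varphi_k(0)=1$ and $\varphi_k(\infty)=P_k/P_{k-1}$. To the factors
$\varphi_k$ and $\psi_k$ we associate the domains
\[
\Omega_k=\{x_k-1/k<\log|z|<y_k+1\}\quad\text{and}\quad\Omega_k'=D_k(2).
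\]
All these domains have disjoint closures.

Outside its domain each factor is almost constant. The relative error is
$O(e^{-n_i/i})$ for $\varphi_i$ and $O(2^{-l_i})$ for $\psi_i$. If $i<k$ and
$\log|z|\geq x_k-1$, the errors are even $O(e^{-c'n_ix_k})$ and
$O(e^{-c'l_ix_k})$, with $c'>0$. The same bounds, multiplied by $n_i$ and $il_i$
respectively, hold for $z\varphi_i'/\varphi_i$ and $z\psi_i'/\psi_i$. Hence the
product converges. If $k_0$ is large, summation gives
\begin{equation}\label{5b}
f=P_{k-1}\varphi_ke^\eta\ \text{ on }\ov{\Omega_k},\qquad
f=P_{k-1}\psi_ke^\eta\ \text{ on }\ov{\Omega_k'},
\end{equation}
with holomorphic functions $\eta$ satisfying $|\eta|+|z\eta'|\leq e^{-x_k}$.
Similarly, $|f/P_k-1|\leq e^{-x_k}$ at the points between $\Omega_k$ and
$\Omega_{k+1}$ which are not in $\Omega_{k+1}'$, and $|f|\leq2$ on the disc
surrounded by $\Omega_{k_0}$.

Let
\[
\cP=\ov{D(0,2)}\cup\bigcup_{k>k_0}\ov{D_k(1/4)}\quad\text{and}\quad
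\cT=\bigcup_{k>k_0}D_k(1/2).
\]
On $D_k(1/2)$ we have $|f|\leq4P_{k-1}2^{-l_k}<1$. Thus $f$ maps $\cT$, and
also the complement of the union of all $\Omega_k$ and $\Omega_k'$, into $\cP$.
In particular $f(\cP)\subset\cP$, and all points of $\cP$ have bounded orbits.

\begin{la}\label{la51}
Each $w\in\C\sms\cP$ has $n_k$ preimages in $\Omega_k$ and $l_k$ preimages in
$\Omega_k'$. At such a preimage $z$ we have, uniformly as $k\to\infty$,
\begin{align}
\Big|\frac{zf'(z)}{f(z)}\Big|&\geq(1-o(1))\,n_k
\Big|1-\frac{P_{k-1}}w\Big|\Big|1-\frac w{P_k}\Big|
&&\text{if }z\in\Omega_k,\label{5c}\\
\Big|\frac{zf'(z)}{f(z)}\Big|&\geq l_k\Big|1-\frac w{P_{k-1}}\Big|
&&\text{if }z\in\Omega_k'.\label{5d}
\end{align}
All finite singular values of $f$ lie in $\cP$.
\end{la}

\begin{proof}
Each boundary circle of $\Omega_k$ or $\Omega_k'$ is mapped into one of the
discs of $\cP$. By the argument principle the number of $w$-points in the domain
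equals the number of poles. For $v=P_{k-1}\varphi_k$ and for
$v=P_{k-1}\psi_k$, respectively, a computation gives
\[
\frac{zv'}v=n_k\frac{(1-P_{k-1}/v)(1-v/P_k)}{1-P_{k-1}/P_k}
\quad\text{and}\quad
\frac{zv'}v=\frac{l_kz}{z-c_k}\Big(1-\frac v{P_{k-1}}\Big).
\]
Since $w\notin\cP$ and $j(k)=O(x_k)$, the factors $|1-\cdots|$ in~\eqref{5c}
and~\eqref{5d} are at least a constant multiple of $1/x_k$. The perturbation
$\eta$ in~\eqref{5b} therefore changes these expressions only by a factor
$1+o(1)$. As $|z/(z-c_k)|\geq k/2-1$ in $\Omega_k'$, both inequalities follow.
For large $k_0$ they show that $w$ is not a critical value. There are no finite
asymptotic values, because $f\to\infty$ on the circles $\log|z|=y_k+1$.
\end{proof}

\begin{la}\label{la52}
We have $\lambda(f)=\lambda$, $\rho(f)=\rho$ and $\delta(\infty,f)=\delta$.
\end{la}

\begin{proof}
For $x_k\leq x\leq x_{k+1}$ put $T_0(x)=n_k(x-x_k)+X_{k-1}/\delta$. The zeros
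and poles of $\psi_i$ satisfy $\log|z|=x_i+O(1/i)$. Since $l_k=o(n_k)$ and
$l_i=O(X_{i-1})$, the factors $\psi_i$ together contribute $o(T_0(x))$ to $Z(x)$
and $N(x)$. So do the factors $\varphi_i$ with $i\leq k-2$. Counting the zeros
and poles of $\varphi_{k-1}$ and $\varphi_k$ and using~\eqref{5a}, we find that
$Z(x)\sim T_0(x)$ and
\[
N(x)=n_k(x-y_k)^++(1-\delta)X_{k-1}/\delta+o(T_0(x)).
\]
By~\eqref{5b} we have $m(e^x,1/f)=O(1)$, unless the circle meets some
$\Omega_i'$. In that case $m(e^x,1/f)=O(l_i/i)=o(T_0(x))$. Hence $T\sim T_0$.

Now~\eqref{5a} shows that $N(x)\leq(1-\delta+o(1))T(x)$, with asymptotic
equality at $x=x_k$. Thus $\delta(\infty,f)=\delta$. Moreover,
$\log T(x)\sim\rho x_k$ for $x_k+1\leq x\leq x_{k+1}$. As $T$ is monotone, the
order is $\rho$ and the lower order is $\theta\rho=\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Let $f$ be the function just constructed. Fix $t<1$ with
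$t>\tau(\theta,\delta)$ if $\theta>0$, and with $t>0$ if $\theta=0$. Then
\[
\sigma_0:=\frac{\delta^t(1-\theta)^t}{1-\theta^t}<1.
\]
In view of Theorem~\ref{thm1} and Lemma~\ref{la52} it suffices to show that
$\HD(I(f))\leq1+t$.

For $k\geq k_0$ we define the \emph{core} and the \emph{margin} of index $k$ by
\begin{align*}
C_k&=\{x_k+k\leq\log|z|\leq y_k-1\},\\
W_k&=\{x_k-1\leq\log|z|\leq y_k+1\}\sms(C_k\cup\cT).
\end{align*}
We call these sets \emph{states}. They are disjoint from $\cP$, and every point
not mapped into $\cP$ lies in a state. We give them the weights
\[
\omega(C_k)=(y_k-x_k)^t\quad\text{and}\quad\omega(W_k)=x_k^{t/2}.
\]
By~\eqref{5a}, the states of index less than $j$ have total weight
\begin{equation}\label{6a}
\sum_{i<j}\big(\omega(C_i)+\omega(W_i)\big)\sim\sigma_0x_j^t.
\end{equation}
Since $x_{j(k)}\sim X_k$, this implies that
\begin{equation}\label{6b}
n_k^{-t}\sum_{i<j(k)}\big(\omega(C_i)+\omega(W_i)\big)\sim\sigma_0\,\omega(C_k).
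\end{equation}
For states $S$ and $S'$ put
\[
q(S,S')=\sup_{w\in S'}\sum_{z\in S,\ f(z)=w}
\Big|\frac{zf'(z)}{f(z)}\Big|^{-1-t}.
\]

\begin{la}\label{la61}
Let $\sigma_0<\sigma<1$. Then every state $S$ of sufficiently large index
satisfies $\sum_{S'}q(S,S')\omega(S')\leq\sigma\omega(S)$.
\end{la}

\begin{proof}
The function $|1-w/c_j|^{-1}$ is $1+o(1)$ on the states of index less than $j$.
It is $O(j)$ on $W_j$, it is $O(e^{-j})$ on $C_j$, and it is $O(e^{x_j-x_i})$ on
the states of index $i>j$. Hence
\begin{equation}\label{6c}
\sum_{S'\text{ of index}\,\geq j}\omega(S')\sup_{w\in S'}|1-w/c_j|^{-1-t}
=O(j^{-4}x_j^t).
\end{equation}
Likewise, $|1-c_j/w|^{-1}$ is $O(j)$ on $W_j$ and at most $1+o(1)$ on all other
states.

Let $S$ have index $k$. We first consider the preimages in $\Omega_k$ and
use~\eqref{5c}. By~\eqref{6c} the states $S'$ of index at least $j(k)$ contribute
$O(j(k)^{-4}\omega(C_k))=O(1)$ to the sum. The state $W_{j(k-1)}$ contributes
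$O((X_{k-1}/n_k)^t)=o(1)$. Each other state $S'$ contributes at most
$(1+o(1))n_k^{-t}\omega(S')$. For $S=C_k$ the conclusion now follows
from~\eqref{6b}.

Let $S=W_k$ and $z\in W_k\cap\Omega_k$. If $\log|z|>y_k-1$, then
\[
\log|f(z)|\geq X_k-n_k-2>y_{j(k)-1}+1,
\]
so only states of index at least $j(k)$ are reached. If $\log|z|<x_k+k$, then
$\log|f(z)|\leq2kn_k$. By~\eqref{6a} the states reached in this way have total
weight $O((kn_k\log j(k))^t)$. So the preimages in $\Omega_k$ contribute
$O(\log^2x_k)$. By~\eqref{5d}, \eqref{6a} and~\eqref{6c}, the preimages in
$\Omega_k'$ contribute $O(l_k^{-t}x_{j(k-1)}^t)=O(1)$. The total is
$o(\omega(W_k))$.
\end{proof}

Fix $\sigma\in(\sigma_0,1)$. Choose $K>k_0$ so large that for all $k\geq K$ the
conclusion of Lemma~\ref{la61} holds for the states of index $k$ and the left
hand side of~\eqref{6b} is at most $\sigma\omega(C_k)$. For $k\geq K$ consider the
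points of $C_k\cup W_k$ whose orbits stay in the states of index at least $K$.
Let $Y_k$ consist of those which visit margins infinitely often, and $Y_k'$ of
those which visit only cores. Every escaping point has an iterate in some $Y_k$
or $Y_k'$, and taking preimages does not increase the dimension. It is therefore
enough to prove that $Y_k$ and $Y_k'$ have $(1+t)$-dimensional Hausdorff measure
zero. In the following, constants may depend on $k$.

We begin with $Y_k$. Cover each $W_j$ by $O(j^3)$ discs $D=D(w,|w|/(20j))$ with
$w\in W_j$. The discs of twice the radius do not meet $\cP$. By Lemma~\ref{la51}
and since $f(\cP)\subset\cP$, all branches $\phi$ of $f^{-n}$ are defined and
univalent on them.

Suppose that $\phi(D)$ meets $Y_k$. For $0\leq l<n$ the connected set
$f^l(\phi(D))$ is mapped outside $\cP$ by $f$. It thus avoids $\cT$ and lies in a
single $\Omega_i$ or $\Omega_i'$. So the orbit from $\phi(w)$ to $w$ starts in
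$C_k\cup W_k$ and passes only through states of index at least $K$, provided that
$j\geq K$. By Koebe's distortion theorem $\phi(D)$ has diameter
$O(|w\phi'(w)/\phi(w)|)$. Now we use the chain rule, the bound
$j^3=O(\omega(W_j))$ and $n$ applications of Lemma~\ref{la61}. They show that the
$(1+t)$-th powers of these diameters, summed over all $j\geq K$, $D$ and $\phi$,
total $O(\sigma^n)$. Every point of $Y_k$ lies in such a set $\phi(D)$ for
infinitely many $n$. Hence $Y_k$ has measure zero.

We turn to $Y_k'$. On the strip $\{x_i+i\leq\re\zeta\leq y_i-1\}$ in $\C$ choose
a branch $F_i$ of $\log f(e^\zeta)$. By~\eqref{5b} we have
$|F_i'/n_i-1|\leq e^{-x_i}$. As the strip is convex, $F_i$ multiplies all
distances by a factor between $n_i(1-e^{-x_i})$ and $n_i(1+e^{-x_i})$. If an
orbit visits the cores of indices $k=i_0,i_1,\dots,i_n$, then
\[
i_l<j(i_l-1)\leq i_{l+1}<j(i_l).
\]
Put $\Pi=n_{i_0}\cdots n_{i_{n-1}}$ and $d=y_{i_n}-x_{i_n}$. Consider the points
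$\zeta$ with $0\leq\im\zeta\leq2\pi$ for which $e^\zeta$ has this itinerary. On
this set $F_{i_{n-1}}\circ\dots\circ F_{i_0}$ multiplies distances by $\Pi$, up to
a bounded factor. The image lies in a rectangle of width $d$ and height $O(\Pi)$.
The set can thus be covered by $O(1+\Pi/d)$ sets of diameter $O(d/\Pi)$, and the
$(1+t)$-th powers of their diameters have sum
\[
O\big((d/\Pi)^t+(d/\Pi)^{1+t}\big).
\]
By the choice of $K$, the sum of $(d/\Pi)^t$ over all itineraries is at most
$\sigma^n\omega(C_k)$. This tends to $0$, so $Y_k'$ has measure zero as well.\qed

\section{Proof of Theorem~\ref{thm3}}

Put $\delta=\delta(\infty,f)$. We show first that there exists $h\geq1$ with
\begin{equation}\label{7a}
T(x+1+2h)>2T(x)\quad\text{for all large }x.
\end{equation}
Suppose that the inequality fails at some large $x$. With $\xi=x+1$ we then have
$L\leq2T(x)/h$. Apply Lemma~\ref{la22} with an absolute constant $B$ so large that
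some circle $\re\zeta=x'$ with $x\leq x'\leq x+1$ misses the exceptional discs. On
this circle~\eqref{2f} gives $\sum_\alpha\log^+(1/|\alpha-\zeta|)\leq BL$.
Hence $u-\ov u(x')=O(T(x)/h)$ there, by~\eqref{2e}, with an absolute constant. On
the other hand, $m(x')\geq\delta T(x)/2$. If $h$ is large in terms of $\delta$, it
follows that $u\geq\delta T(x)/4$ on the whole circle. For large $x$ this
contradicts the hypothesis on the minimum modulus.

By~\eqref{7a} we have $\lambda(f)>0$, and~\eqref{4a} holds with $\theta=1$. Let
$\frac23<\beta<t<1$. Proposition~\ref{prop41} yields a set of dimension at least
$1+\beta$ consisting of points $z\in I(f)$ with
\begin{equation}\label{7b}
\Big|\frac{z(f^n)'(z)}{f^n(z)}\Big|\geq2^n\quad\text{for all }n.
\end{equation}
Suppose that such a point lies in $F(f)$. Then $f^n\to\infty$ uniformly on a disc
$D$ around $z$, and $\log f^n$ is holomorphic in $D$ for large $n$. By~\eqref{7b}
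and Bloch's theorem its image contains a disc of radius greater than $\pi$. Thus
$f^n(D)$ contains a circle $|w|=r_n$, and $r_n\to\infty$. On this circle
$|f|\geq\inf_D|f^{n+1}|\to\infty$, again contrary to the hypothesis. Hence
$z\in J(f)$, and the theorem follows as $\beta\to1$.\qed

\begin{proof}[Proof of Corollary~\ref{cor1}]
If $a\in\C$ is deficient or asymptotic, then every large circle $|z|=r$ contains
a point where $|f-a|<1$. If $f\in\mathcal B$, then for large $R$ all components of
$\{z:|f(z)|>R\}$, poles included, are simply connected~\cite[Lemma~2.1]{RS}. Take
such an $R$ with $R>|f(z_0)|$ for some $z_0$. Then no circle $|z|=r$ with
$r>|z_0|$ lies in this set. In all three cases Theorem~\ref{thm3} applies.
\end{proof}

\end{document}
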